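# A short proof of the global law for random inner-product kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubova, Lu, McKenna and Yau determined the limiting spectrum of inner-product kernel matrices built from $N\asymp d^\ell$ random vectors in $\mathbb R^d$ with i.i.d. entries. We give a short, elementary proof of their full theorem: every real $\ell>0$, both normalizations, general nonlinearities, and the stated rates. The proof rests on Newton's identities, one Schur complement and one variance bound. It also gives a deterministic equivalent with error $O(N^{-1/2}+d^{-1/2})$ that requires no relation between $N$ and $d$.

## 1. Results

Let $\mu$ be a probability measure on $\mathbb R$ with mean $0$, variance $1$ and all moments finite. Let $X_1,\dots,X_N\in\mathbb R^d$ have independent entries of law $\mu$. For a symmetric real kernel $K$, define the $N\times N$ matrix
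$$H[K]_{ij}=N^{-1/2}K(X_i,X_j)\,\mathbf 1_{i\ne j}.$$
For $x,y\in\mathbb R^d$ put
$$\xi=\frac{\langle x,y\rangle}{\sqrt d},\qquad r=\frac{|x|\,|y|}{d},\qquad \tilde\xi=\frac{\xi}{r}\quad(\tilde\xi=0\text{ if }r=0).$$
Given $f:\mathbb R\to\mathbb R$, the two models are
$$A=H[f(\xi)],\qquad \tilde A=H[f(\tilde\xi)\mathbf 1_{r>0}].$$

Fix $z$ in the upper half-plane $\mathbb C_+$. Write $\eta=\operatorname{Im}z$ and $s_H=N^{-1}\operatorname{tr}(H-z)^{-1}$. The orthonormal Hermite polynomials are defined by $e^{t\xi-t^2/2}=\sum_k h_k(\xi)t^k/\sqrt{k!}$. Set $c_k=\mathbb E f(Z)h_k(Z)$, where $Z$ is standard normal.

For $\ell,\kappa>0$ let
$$R(w)=\frac{\gamma_a w}{1+\gamma_b w}+\gamma_c w,\qquad \gamma_c=\sum_{k>\ell}c_k^2 .$$
Here $\gamma_a=c_\ell^2$ and $\gamma_b=c_\ell\sqrt{\ell!\,\kappa}$ if $\ell$ is an integer, and $\gamma_a=\gamma_b=0$ otherwise. Let
$$p_\ell=\tfrac12\min\{|k-\ell|:\ k\in\mathbb Z_{\ge0},\ k\ne\ell\}.$$
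Thus $p_\ell=1/2$ for integer $\ell$, and $p_\ell=\frac12\min(\{\ell\},1-\{\ell\})$ otherwise. In both cases $p_\ell\le\frac12\min(1,\ell)$.

**Theorem 1.** *Suppose $d\to\infty$ and $N/d^\ell\to\kappa$. Let $f$ be Borel, continuous Lebesgue-almost everywhere, and bounded in absolute value by a polynomial. Let $m$ be the unique solution in $\mathbb C_+$ of*
$$1/m+z+R(m)=0 .$$
*Then the following hold for $H=A$ and for $H=\tilde A$.*

*(i) $s_H\to m$ almost surely.*

*(ii) If $f$ is a polynomial, then for all large $d$ and all $t>0$,*
$$\mathbb P\big(|s_H-m|>C\Delta+t\big)\le 4e^{-N\eta^2t^2/16},\qquad \Delta=d^{-p_\ell}+\mathbf 1_{\ell\in\mathbb N}\,\big|N/d^\ell-\kappa\big| .$$

Constants depend only on $\mu$, $f$ and upper bounds for $|z|$ and $1/\eta$. In Theorem 1 they may also depend on $\ell$ and $\kappa$.

Theorem 1 contains both main theorems of [DLMY]. Their piecewise continuous nonlinearities satisfy our hypothesis. Since $N^{-1/2}=O(\Delta)$, taking $t=N^\varepsilon\Delta/2$ in (ii) gives their stochastic domination bound $|s_H-m|\prec\Delta$.

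The same argument gives a statement with no scaling assumption.

**Theorem 2.** *Let $f=\sum_{k=0}^Lc_kh_k$, $N\ge2$ and $d>L$. Put*
$$M_k=\binom dk,\qquad \theta_k=c_k\sqrt{\frac N{M_k}},\qquad R_{N,d}(w)=\sum_{k=0}^L\frac{c_k^2\,w}{1+\theta_kw},\qquad \delta=\frac1{\sqrt N}+\frac1{\sqrt d}.$$
*Let $m_{N,d}$ be the unique solution in $\mathbb C_+$ of $1/w+z+R_{N,d}(w)=0$. Then for $H\in\{A,\tilde A\}$ and all $t>0$,*
$$\mathbb P\big(|s_H-m_{N,d}|>C\delta+t\big)\le 4e^{-N\eta^2t^2/16}.$$

### Previous work

For $\ell=1$, Cheng and Singer [CS] treated Gaussian data, and Do and Vu [DV] proved universality. Fan and Montanari [FM] identified the limit as a free convolution of Marchenko–Pastur and semicircle laws. Lu and Yau [LY] treated integer $\ell$ for spherical and Gaussian data; see also Misiakiewicz [M]. The Marchenko–Pastur law for multilinear features of a single degree is proved in [BVZ, Y]. Cheng and Mikulincer [CM] extend it to dependent coordinates and partially recover the result of [DLMY] for power kernels.

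The only proof of the full theorem that I know is that of [DLMY]. It linearizes the problem in a feature space of dimension of order $d^L$. It then proves "partial Ward inequalities" using the matrix Bernstein inequality, bootstraps entrywise resolvent bounds, and analyzes two coupled equations by sorting monomials according to their overlaps.

### What is new

The main contribution is the proof, which needs none of those steps. It uses three observations.

1. The gradient in $x$ of the kernel is nearly parallel to $y$, and independent data vectors are nearly orthogonal. This bounds the variance of the relevant quadratic forms using nothing about the resolvent beyond $\|G\|\le1/\eta$.
2. The main error in the averaged equation is a covariance. It therefore has the size of a variance rather than a standard deviation, and a crude variance bound gives the full rate.
3. Every degree $k$ satisfies the same scalar equation. Low, critical and high degrees are distinguished only at the end, when we take a limit in $R_{N,d}$.

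To my knowledge Theorem 2 is also new. Its equation appears heuristically, for the sphere, in [LY, §2.2].

Several ingredients are borrowed. Hermite expansion, $L^2$ approximation and the leave-one-out scheme go back to [CS, LY]. The multilinear kernels of Section 3 are those of [DLMY]. Their relation to Hermite polynomials is classical; compare [MS]. Concentration of quadratic forms in nonlinear features, viewed as functions of the underlying vector, is used in [LLC]. No result from these papers is assumed below.

## 2. Standard preliminaries

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\operatorname{Var}F=\mathbb E|F-\mathbb EF|^2$. We use two textbook inequalities for a function $F$ of $n$ independent variables [BLM, Theorems 3.1 and 6.2].

- **Efron–Stein:** $\operatorname{Var}F\le\sum_a\mathbb E\operatorname{Var}_aF$, where $\operatorname{Var}_a$ is the variance in the $a$-th variable alone.
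- **McDiarmid:** if $F$ is real and changing one variable changes $F$ by at most $c$, then $\mathbb P(|F-\mathbb EF|>t)\le2e^{-2t^2/(nc^2)}$.

**Removing one vector.** Write $W'$ for the upper-left $(N-1)\times(N-1)$ block of a matrix $W$. Let $H=H[K]$, let its last column be $\binom b0$, and put $G=(H-z)^{-1}$ and $\Gamma=(H'-z)^{-1}$. Both resolvents are symmetric and have norm at most $1/\eta$. Block inversion gives
$$G=\begin{pmatrix}\Gamma&0\\0&0\end{pmatrix}+g\begin{pmatrix}-\Gamma b\\1\end{pmatrix}\begin{pmatrix}-\Gamma b\\1\end{pmatrix}^{\!T},\qquad g=G_{NN}=\frac{-1}{z+b^T\Gamma b}.\tag{1}$$
The last matrix term has rank one, and its norm is at most $\|G\|+\|\Gamma\|\le 2/\eta$. Hence, for every matrix $W$,
$$|\operatorname{tr}(WG)-\operatorname{tr}(W'\Gamma)|\le2\|W\|/\eta.\tag{2}$$

**Concentration.** The matrix $\Gamma$ does not depend on $X_N$. By (2) with $W=I$, changing $X_N$ changes $s_H$ by at most $4/(N\eta)$. The same holds for every $X_i$. McDiarmid's inequality, applied to the real and imaginary parts, gives
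$$\mathbb P(|s_H-\mathbb Es_H|>t)\le4e^{-N\eta^2t^2/16},\qquad\text{and hence}\qquad\operatorname{Var}s_H\le C/N.\tag{3}$$
It therefore suffices to study $\mathbb Es_H$.

**Changing the kernel.** The resolvent identity and Cauchy–Schwarz give $|s_{H_1}-s_{H_2}|\le\eta^{-2}N^{-1/2}\|H_1-H_2\|_F$. Therefore
$$\big|\mathbb Es_{H[K_1]}-\mathbb Es_{H[K_2]}\big|\le\eta^{-2}\,\|(K_1-K_2)(X_1,X_2)\|_{L^2}.\tag{4}$$

**Moment notation.** For a random scalar or vector $Y$, write $Y=O_*(a)$ if $(\mathbb E|Y|^q)^{1/q}\le C_qa$ for every $q<\infty$. Such bounds add and multiply, by Minkowski's and Hölder's inequalities. In particular, let $P$ be a fixed polynomial whose arguments are $O_*(1)$. Changing the arguments by $O_*(d^{-1/2})$ changes its value by $O_*(d^{-1/2})$.

A sum of $d$ independent copies of a fixed centered variable with all moments finite is $O_*(\sqrt d)$, as one sees by expanding even moments.

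## 3. Multilinear kernels

In this section $x,y$ are independent with law $\mu^{\otimes d}$, so $\xi=O_*(1)$. For $S\subset\{1,\dots,d\}$ put $x_S=\prod_{a\in S}x_a$, and define
$$\phi_k(x,y)=M_k^{-1/2}\sum_{|S|=k}x_Sy_S .$$
The monomials $x_S$ are orthonormal. Hence $\mathbb E\phi_k(x,y)^2=1$, and for fixed $y,y'$,
$$\mathbb E_x\big[\phi_j(x,y)\,\phi_k(x,y')\big]=\mathbf 1_{j=k}\,M_k^{-1/2}\phi_k(y,y').\tag{5}$$

**Lemma 3.** *For each fixed $k$:*

*(a) $\phi_k(x,y)=h_k(\xi)+O_*(d^{-1/2})$. In particular $\phi_k(x,y)=O_*(1)$.*

*(b) $\nabla_x\phi_k(x,y)=\alpha\,y/\sqrt d+O_*(d^{-1/2})$ for a random scalar $\alpha=O_*(1)$.*

*(c) $M_k^{-1/2}\phi_k(y,y)=1+O_*(d^{-1/2})$.*

*Proof.* The case $k=0$ is trivial. For $\nu\in\mathbb R^d$ let $e_k=\sum_{|S|=k}\nu_S$ and $\sigma_j=\sum_a\nu_a^j$. Newton's identities state that, as formal power series,
$$\sum_ke_kt^k=\prod_a(1+t\nu_a)=\exp\Big(\sigma_1t-\frac{\sigma_2t^2}2+\frac{\sigma_3t^3}3-\cdots\Big).$$
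So $e_k=P_k(\sigma_1,\dots,\sigma_k)$ for a polynomial $P_k$ that does not depend on $d$, and
$$P_k(\xi,1,0,\dots)=h_k(\xi)/\sqrt{k!},\qquad P_k(1,0,0,\dots)=1/k!.$$
Note also that $d^k/M_k=k!+O(1/d)$.

Take $\nu_a=x_ay_a/\sqrt d$, so that $\phi_k(x,y)=(d^k/M_k)^{1/2}P_k(\sigma)$. Then $\sigma_1=\xi$, $\sigma_2=1+O_*(d^{-1/2})$, and $\sigma_j=O_*(d^{1-j/2})$ for $j\ge3$. This gives (a).

Next, $\nabla_x\sigma_1=y/\sqrt d$. For $j\ge2$, each of the $d$ coordinates of $\nabla_x\sigma_j$ is $O_*(1/d)$, so $\nabla_x\sigma_j=O_*(d^{-1/2})$. Since every $\partial_jP_k(\sigma)$ is $O_*(1)$, the chain rule gives (b).

Finally take $\nu_a=y_a^2/d$, so that $M_k^{-1/2}\phi_k(y,y)=(d^k/M_k)P_k(\sigma)$. Now $\sigma_1=1+O_*(d^{-1/2})$ and $\sigma_j=O_*(d^{1-j})$ for $j\ge2$. This gives (c). ∎

To handle the normalized model, observe that
$$\mathbf 1_{r=0}\le|1-r|\le|1-r^2|=O_*(d^{-1/2}),\qquad \tilde\xi=\xi+(1-r)\tilde\xi .$$
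Inserting the deterministic bound $|\tilde\xi|\le\sqrt d$ on the right of the last identity gives $\tilde\xi=O_*(1)$. Inserting this improved bound gives
$$\tilde\xi=\xi+O_*(d^{-1/2}).\tag{6}$$

Now let $f=\sum_{k=0}^Lc_kh_k$, and put
$$B_k=H[\phi_k],\qquad B=\sum_{k=0}^Lc_kB_k,\qquad s=\mathbb Es_B .$$
By Lemma 3(a) and the preceding estimates, both $f(\xi)$ and $f(\tilde\xi)\mathbf 1_{r>0}$ equal $\sum_kc_k\phi_k(x,y)+O_*(d^{-1/2})$. So (4) yields
$$\mathbb Es_H=s+O(d^{-1/2})\qquad\text{for }H\in\{A,\tilde A\}.\tag{7}$$

## 4. The self-consistent equation

In this section $N\ge2$ and $d>L$ are arbitrary. We apply (1) to $H=B$ and write $x=X_N$. The symbols $\mathbb E_x$ and $\operatorname{Var}_x$ refer to $x$ alone, with the other vectors, and hence $\Gamma$, held fixed. Set
$$b_k=N^{-1/2}\big(\phi_k(x,X_i)\big)_{i<N},\qquad b=\sum_kc_kb_k,\qquad Q_k=b_k^T\Gamma b .$$

**Lemma 4.** $\mathbb E\operatorname{Var}_xQ_k\le C\delta$.

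*Proof.* Let $t\sim\mu$ and $\mu_4=\mathbb Et^4\ge1$. Every complex quadratic $q(t)=q_0+q_1t+q_2t^2$ satisfies
$$\operatorname{Var}q(t)\le2|q_1|^2+2\mu_4|q_2|^2\le2\mu_4\big(|q_1|^2+4|q_2|^2\big)=2\mu_4\,\mathbb E|q'(t)|^2 .$$
The vectors $b_j$ are multilinear in $x$, so $Q_k$ has degree at most two in each coordinate of $x$. Efron–Stein therefore gives
$$\operatorname{Var}_xQ_k\le2\mu_4\,\mathbb E_x|\nabla_xQ_k|^2 .$$

Let $J_j$ be the Jacobian of $x\mapsto b_j$. Its rows are $N^{-1/2}\nabla_x\phi_j(x,X_i)$. We have $|X_i|=O_*(\sqrt d)$, and $\langle X_i,X_{i'}\rangle=O_*(\sqrt d)$ for $i\ne i'$. By Lemma 3(b), the diagonal entries of $J_jJ_j^T$ are therefore $O_*(N^{-1})$, and its off-diagonal entries are $O_*(N^{-1}d^{-1/2})$. Hence
$$\mathbb E\|J_j\|^4\le\mathbb E\|J_jJ_j^T\|_F^2\le C(N^{-1}+d^{-1})\le C\delta^2 .$$
Also $\mathbb E|b_j|^4\le C$, by Lemma 3(a). Since
$$\nabla_xQ_k=\sum_jc_j\big(J_k^T\Gamma b_j+J_j^T\Gamma b_k\big)$$
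and $\|\Gamma\|\le1/\eta$, Cauchy–Schwarz gives $\mathbb E|\nabla_xQ_k|^2\le C\delta$. ∎

We next check that our denominators are harmless. We have $\mathbb E\|B_k\|_F^2=N-1$. If $\lambda_i$ are the eigenvalues of $B$, Jensen's inequality gives
$$\operatorname{Im}s=\mathbb E\,\frac1N\sum_i\frac{\eta}{|\lambda_i-z|^2}\ge\frac{\eta}{N^{-1}\mathbb E\|B-z\|_F^2}\ge\frac1C .$$
For real $\theta$ we have $|\theta|\operatorname{Im}s\le|1+\theta s|$ and $1\le|1+\theta s|+|\theta||s|$. Consequently
$$1/C\le|s|\le1/\eta,\qquad 1+|\theta|\le C\,|1+\theta s|\quad\text{for all }\theta\in\mathbb R.\tag{8}$$

**Proposition 5.** $1/s+z+R_{N,d}(s)=O(\delta)$.

*Proof.* Let $U_k=N^{-1}\operatorname{tr}(B_kG)$ and $u_k=\mathbb EU_k$. The identity $BG=I+zG$, exchangeability and (1) give
$$1+zs=\sum_kc_ku_k,\qquad u_k=\mathbb E(B_kG)_{NN}=-\mathbb E[gQ_k].\tag{9}$$
We evaluate $\mathbb E[gQ_k]$ in three steps.

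*Step 1: replace $Q_k$ by its conditional mean.* We have $g=-1/(z+Q)$, where $Q=b^T\Gamma b=\sum_jc_jQ_j$ has nonnegative imaginary part. The map $q\mapsto-1/(z+q)$ is $\eta^{-2}$-Lipschitz on the closed upper half-plane, so $\operatorname{Var}_xg\le\eta^{-4}\operatorname{Var}_xQ$. By Lemma 4, both $g-\mathbb E_xg$ and $Q_k-\mathbb E_xQ_k$ have $L^2$ norm $O(\sqrt\delta)$. Thus
$$\mathbb E[gQ_k]-\mathbb E[g\,\mathbb E_xQ_k]=\mathbb E\big[(g-\mathbb E_xg)(Q_k-\mathbb E_xQ_k)\big]=O(\delta).$$

*Step 2: compute the conditional mean.* By (5),
$$\mathbb E_x[b\,b_k^T]=N^{-1}(\theta_kB_k'+c_kD_k),$$
where $D_k$ is diagonal with entries $M_k^{-1/2}\phi_k(X_i,X_i)$, $i<N$. Hence
$$\mathbb E_xQ_k=N^{-1}\operatorname{tr}\big[(\theta_kB_k'+c_kD_k)\Gamma\big].$$
We compare this with $F_k=\theta_kU_k+c_ks_B$. Replace $D_k$ by the identity, then apply (2) with $W=B_k$ and with $W=I$. This gives
$$|\mathbb E_xQ_k-F_k|\le\frac CN\Big(\sum_{i<N}|(D_k)_{ii}-1|+|\theta_k|\,\|B_k\|_F+1\Big).$$
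By Lemma 3(c) and $\mathbb E\|B_k\|_F\le\sqrt N$, the right side has mean at most $C(1+|\theta_k|)\delta$. Since $|g|\le1/\eta$,
$$\mathbb E[g\,\mathbb E_xQ_k]=\mathbb E[gF_k]+O\big((1+|\theta_k|)\delta\big).$$

*Step 3: factor the expectation.* The variable $F_k$ is a symmetric function of $X_1,\dots,X_N$. So $\mathbb E[G_{ii}F_k]$ does not depend on $i$, and $\mathbb E[gF_k]=\mathbb E[s_BF_k]$. Moreover $|U_k|\le\|B_k\|_F/(\eta\sqrt N)$, so $\|F_k\|_{L^2}\le C(1+|\theta_k|)$. The variance bound in (3) now gives
$$\mathbb E[gF_k]=s\,(\theta_ku_k+c_ks)+O\big((1+|\theta_k|)N^{-1/2}\big).$$

Inserting the three steps into (9), we obtain for every $k$
$$(1+\theta_ks)\,u_k=-c_ks^2+O\big((1+|\theta_k|)\delta\big).$$
By (8), $u_k=-c_ks^2/(1+\theta_ks)+O(\delta)$, however large or small $\theta_k$ is. The first identity in (9) becomes $1+zs=-sR_{N,d}(s)+O(\delta)$. Divide by $s$, using (8) again. ∎

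## 5. Proofs of the theorems

The following deterministic lemma applies to both $R$ and $R_{N,d}$. It is the usual stability argument; compare [LY, Proposition 9].

**Lemma 6.** *Let $\mathcal R=\sum_ka_k\rho_k$ be a finite sum, where $a_k\ge0$ and $\rho_k(w)=w/(1+\beta_kw)$ with $\beta_k\in\mathbb R$. The equation $1/m+z+\mathcal R(m)=0$ has a unique solution $m\in\mathbb C_+$, and $|m|\le1/\eta$. Every $v\in\mathbb C_+$ with $|v|\le1/\eta$ satisfies*
$$|v-m|\le2\eta^{-2}|\omega|,\qquad\text{where }\omega=1/v+z+\mathcal R(v).$$

*Proof.* On $\mathbb C_+\cup\{0\}$ the function $\mathcal R$ is continuous and has nonnegative imaginary part. So $w\mapsto-1/(z+\mathcal R(w))$ maps the closed disc $\{w:\eta|w|^2\le\operatorname{Im}w\}$ continuously into itself, and never vanishes. Brouwer's fixed point theorem gives a solution in $\mathbb C_+$. Let $m$ be any such solution.

Put $\Phi(w)=1/w+\mathcal R(w)$ and $T(u,w)=\sum_ka_k\rho_k(u)\rho_k(w)$. Since $\rho_k(w)=(\beta_k+1/w)^{-1}$, for non-real $u,w$ we have
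$$\Phi(u)-\Phi(w)=\Big(\frac1u-\frac1w\Big)\big(1-T(u,w)\big).\tag{10}$$
Taking $u=\bar w$ gives
$$1-T(\bar w,w)=-\operatorname{Im}\Phi(w)\,\frac{|w|^2}{\operatorname{Im}w}.$$
As $\Phi(m)=-z$, we get $0\le T(\bar m,m)\le1-\eta|m|$. In particular $|m|\le1/\eta$.

If $|\omega|>\eta$, the claimed bound follows from $|v-m|\le2/\eta$. Otherwise $\operatorname{Im}\Phi(v)=\operatorname{Im}\omega-\eta\le0$, so $T(\bar v,v)\le1$. Then
$$|T(v,m)|\le\tfrac12\big(T(\bar v,v)+T(\bar m,m)\big)\le1-\tfrac12\eta|m|,$$
and (10) gives
$$|\omega|\ge\frac{|v-m|}{|v|\,|m|}\cdot\frac{\eta|m|}2\ge\frac{\eta^2}2\,|v-m| .$$
The case $\omega=0$ gives uniqueness. ∎

**Proof of Theorem 2.** Proposition 5 and Lemma 6 give $|s-m_{N,d}|\le C\delta$. Now apply (7) and (3). ∎

**Proof of Theorem 1(ii).** We compare $R_{N,d}(s)$ with $R(s)$ term by term. Terms with $c_k=0$ vanish. For the others, $|\theta_k|\asymp d^{(\ell-k)/2}$, and (8) gives
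$$\frac{c_k^2s}{1+\theta_ks}=\begin{cases}O\big(d^{-(\ell-k)/2}\big),&k<\ell,\\[4pt] \dfrac{\gamma_as}{1+\gamma_bs}+O\big(|\theta_\ell-\gamma_b|\big),&k=\ell,\\[8pt] c_k^2s+O\big(d^{-(k-\ell)/2}\big),&k>\ell.\end{cases}$$
In the middle case, $|\theta_\ell-\gamma_b|\le C(|N/d^\ell-\kappa|+1/d)$. Thus all these errors are $O(\Delta)$, and so is $\delta$.

Proposition 5 now gives $1/s+z+R(s)=O(\Delta)$. By Lemma 6 and (7),
$$|\mathbb Es_H-m|\le C\Delta.\tag{11}$$
Together with (3), this proves (ii). ∎

**Proof of Theorem 1(i).** For an integer $L>\ell$ let $f_L=\sum_{k\le L}c_kh_k$, and let $m_L$ be the limit associated with $f_L$. By completeness of the Hermite polynomials,
$$\varepsilon_L^2:=\mathbb E(f-f_L)(Z)^2=\sum_{k>L}c_k^2\longrightarrow0\qquad(L\to\infty).$$
We have $1/m_L+z+R(m_L)=\varepsilon_L^2m_L$, so Lemma 6 gives $|m_L-m|\le2\eta^{-3}\varepsilon_L^2$.

By the central limit theorem and (6), both $\xi$ and $\tilde\xi$ converge in law to $Z$, and both are $O_*(1)$. The function $(f-f_L)^2$ is almost everywhere continuous and polynomially bounded. By the continuous mapping theorem and uniform integrability, both $\mathbb E(f-f_L)(\xi)^2$ and $\mathbb E(f-f_L)(\tilde\xi)^2$ tend to $\varepsilon_L^2$.

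Use (4) to replace $f$ by $f_L$, and then apply (11) to $f_L$. This gives
$$\limsup_{d\to\infty}|\mathbb Es_H-m|\le\eta^{-2}\varepsilon_L+2\eta^{-3}\varepsilon_L^2 .$$
Letting $L\to\infty$ shows that $\mathbb Es_H\to m$. Since $N\sim\kappa d^\ell$, the probabilities in (3) are summable in $d$ for each $t>0$. The Borel–Cantelli lemma completes the proof. ∎
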